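\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem*{theoremA}{Theorem 1}
\newtheorem*{theoremB}{Theorem 2}
\newtheorem*{theoremC}{Theorem 3}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uH}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smatr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Generalized Frobenius partitions and sums of products]{Generalized Frobenius Partitions, Theta Functions, and Short Sums of Products}
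\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Rolen, and Woodbury found a recursion which writes the generating function of the $(k,a)$-colored Frobenius partitions as a sum of infinite products. When it is expanded, the number of terms grows factorially with $k$. We prove that, for all $k$ and $a$, the least possible number of modular products lies between $c\sqrt k$ and $\lceil k/2\rceil$, where $c>0$ is an absolute constant. The lower bound allows products of every level. If only the products used by Jiang, Rolen, and Woodbury are allowed, then $O(k^3)$ of them suffice. We also show that, up to powers of $q$, exactly five of these generating functions are single products.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about partitions rests on Euler's observation that their generating function is the infinite product $1/(q;q)_\infty$. Here and below
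\[ (x;q)_\infty:=\prod_{n\ge0}(1-xq^n),\qquad (x_1,\dots,x_m;q)_\infty:=\prod_j(x_j;q)_\infty . \]
When Andrews \cite{Andrews} introduced the Frobenius partitions in $k$ colors, he found that their generating function $C\Phi_k(q)$ is again a product for $k=2$ and is a sum of two products for $k=3$. Formulas of this kind are the usual starting point for proofs of congruences. In this paper we ask how short they can be.

We work with the larger family introduced by Jiang, Rolen, and Woodbury \cite{JRW}. Write $\e(x):=e^{2\pi ix}$, $q:=\e(\tau)$ with $\tau$ in the upper half-plane $\uH$, and $\zeta:=\e(z)$. For $k\ge1$ and $a\in\frac k2+\Z$, let $C\Psi_{k,a}(q)$ be the coefficient of $\zeta^a$ in
\begin{equation}\label{eq:Fk}
F_k(z;\tau):=\big(\zeta^{\frac12}+\zeta^{-\frac12}\big)^k\big(-\zeta q,-\zeta^{-1}q;q\big)_\infty^k .
\end{equation}
By \cite[Theorem 1]{JRW}, this series counts the $(k,a)$-colored Frobenius partitions, which are the $k$-colored Frobenius symbols whose two rows differ in length by $a-\frac k2$. In particular $C\Psi_{k,k/2}=C\Phi_k$. Up to a power of $q$, the series depends only on $\pm a$ modulo $k$, so in the theorems we assume that $0\le a\le\frac k2$.

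The main result of \cite{JRW}, Theorem 2 and its Corollary, is a recursion in $k$ for the theta decomposition of $F_k$. It originates in work of Bringmann, Rolen, and Woodbury \cite{BRW}, and it expresses every $C\Psi_{k,a}$ as a sum of products of eta functions and Klein forms. For $k=2\ell$ it produces $2^{\ell-1}(\ell-1)!$ products before like terms are collected, and the possibility of a closed form is raised in \cite[Section 4]{JRW}. Chan, Wang, and Yang \cite{CWY} used modular forms to find formulas for $C\Phi_k$ for individual small $k$, and Cui, Gu, and Tang \cite{CGT} gave a procedure based on constant terms. Chen and Zhu \cite{CZ} determined the modular transformations of all the $C\Psi_{k,a}$. We are not aware of any earlier lower bound, growing with $k$, for the number of products required.

We begin with upper bounds.

\begin{theoremA}
\textup{(a)} For all $k$ and $a$, with $\omega:=\e(1/k)$,
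\begin{equation}\label{eq:closed}
C\Psi_{k,a}(q)=\sum_{|j|<\frac k2}\frac{\cos\big(\frac{2\pi aj}k\big)\big(2\cos\frac{\pi j}k\big)^k}{k}\cdot
\frac{\big(-\omega^jq,-\omega^{-j}q;q\big)_\infty^k}{\big(q^k,-q^{\frac k2+a},-q^{\frac k2-a};q^k\big)_\infty}.
\end{equation}
The terms $j$ and $-j$ are equal, so this is a sum of at most $\lceil k/2\rceil$ products.

\textup{(b)} For $k\ge4$, the series $C\Psi_{k,a}(q)$ is a $\Q$-linear combination of at most $\frac{k^3}{16}+1$ products of the form
\begin{equation}\label{eq:rational}
q^m\prod_{j=1}^{2k}\big(q^j;q^{2k}\big)_\infty^{n_j},\qquad m,n_j\in\Z,\quad n_j=n_{2k-j}\ \ (0<j<2k).
\end{equation}
\end{theoremA}

\begin{remark}
Part (a) is a variant of Ramanujan's circular summation in the form given by Chan, Liu, and Ng \cite{CLN}, and we claim no novelty for the idea behind it. Circular summation has also been applied to $C\Psi_{k,a}$ by Chen \cite{Chen}, for $k=5,7,11$. The products in (a) involve roots of unity. Those in (b) do not: up to powers of $q$, they are quotients of the eta functions and Klein forms used in \cite{JRW}.
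\end{remark}

Our main result is a lower bound. It holds for the following wide class of products.

\begin{definition}\label{def:product}
A \emph{modular unit} is a modular function, for some subgroup of finite index in $\SL_2(\Z)$, which has neither zeros nor poles in $\uH$. A \emph{modular product} is a function $q^\alpha\eta(\tau)^mu(\tau)$, where $\alpha\in\R$, $m\in\Z$, $u$ is a modular unit, and $\eta(\tau):=q^{1/24}(q;q)_\infty$. We let $L(k,a)$ be the least number of modular products whose sum is $C\Psi_{k,a}(q)$.
\end{definition}

The modular products form a group under multiplication. It contains the nonzero constants and the eta quotients and Klein forms of all levels, and hence all the products in Theorem 1 and in \cite{JRW}.

\begin{theoremB}
There is an absolute constant $c>0$ such that $L(k,a)\ge c\sqrt k$ for all $k$ and $a$.
\end{theoremB}

\begin{corollary}
We have $c\sqrt k\le L(k,a)\le\lceil k/2\rceil$. If only the products of \cite{JRW} are allowed and $k\ge4$, then the least number of terms lies between $c\sqrt k$ and $\frac{k^3}{16}+1$.
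\end{corollary}

The proof of Theorem 2 has three steps. First, a sum of $r$ modular units satisfies a linear differential equation whose order and normalized degree are $O(r)$, whatever the level. Second, near the point $e^{\pi i/3}$, a positive proportion of the $\SL_2(\Z)$-translates of our function have size about $e^{k\varphi}$, where $\varphi$ is strictly subharmonic. Third, a function of this size cannot satisfy an equation whose order and degree are much smaller than $\sqrt k$. The first step is in the spirit of the Wronskian method of Brownawell and Masser \cite{BM}, and it adapts the count of shifted derivatives used for polynomials by Kayal, Koiran, Pecatte, and Saha \cite{KKPS}. For computations of shortest eta expressions of individual modular forms, see Chan and Combes \cite{CC}.

\begin{remark}
We expect that $L(k,a)$ has order of magnitude $k$, but we have not proved this. The exponent $\frac12$ is optimal for the statement about differential equations from which we deduce Theorem 2; see the end of Section~\ref{sec:lower}.
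\end{remark}

Our last result decides when one product is enough.

\begin{theoremC}
We have $L(k,a)=1$ if and only if
\[ (k,a)\in\big\{(1,\tfrac12),\ (2,0),\ (2,1),\ (3,\tfrac12),\ (4,1)\big\}. \]
In every other case $C\Psi_{k,a}(q)$ has a zero with $0<|q|<1$.
\end{theoremC}

The five product formulas are known, and zeros of $C\Phi_3$ were noticed in \cite{CZ}. The new assertion is that the list is complete.

Section~\ref{sec:background} collects facts about theta functions. Theorems 1 and 2 are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:special} contains examples, and Theorem 3 is proved in Section~\ref{sec:single}.

\section{Background on theta functions}\label{sec:background}

\subsection{The Jacobi theta function}
Let
\[ \vartheta(z;\tau):=\sum_{n\in\frac12+\Z}\e\Big(\frac{n^2\tau}2+n\Big(z+\frac12\Big)\Big). \]
The triple product identity gives $F_k=\big(-\vartheta(z+\frac12;\tau)/(q^{1/12}\eta(\tau))\big)^k$. For a row vector $v=(x,y)\in\R^2$ we write $z=x\tau+y$ and put
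\begin{equation}\label{eq:ThetaZ}
\Theta(v;\tau):=\e\Big(\frac{xz}2\Big)\vartheta(z;\tau),\qquad
Z(v;\tau):=\frac{\partial_z\vartheta(z;\tau)}{\vartheta(z;\tau)}+2\pi ix .
\end{equation}
The function $\Theta$ is holomorphic in $\tau$ and odd in $v$. It vanishes exactly when $v\in\Z^2$, and $|\Theta|$ is $\Z^2$-periodic. For $\gamma=\smatr{\gamma_1}{\gamma_2}{\gamma_3}{\gamma_4}$ let $J(\gamma,\tau):=\gamma_3\tau+\gamma_4$. The transformation law of $\vartheta$ reads
\begin{equation}\label{eq:transf}
\Theta(v;\gamma\tau)=\epsilon(\gamma)J(\gamma,\tau)^{\frac12}\,\Theta(v\gamma;\tau)\qquad(\gamma\in\SL_2(\Z)),
\end{equation}
where $\epsilon(\gamma)$ is an eighth root of unity.

\subsection{Theta decomposition}
Fix $k$. For $a\in\frac k2+\Z$ put
\[ h_a(\tau):=q^{-\frac{a^2}{2k}}\sum_{\substack{n_1,\dots,n_k\in\frac12+\Z\\ n_1+\dots+n_k=a}}q^{\frac12(n_1^2+\dots+n_k^2)}. \]
This is the function called $h_{k/2,a}$ in \cite{JRW}. It is the theta series of a coset of the root lattice $A_{k-1}$ in its dual, so it is a modular form of weight $\frac{k-1}2$. It depends only on $\pm a$ modulo $k$. Writing $\ord$ for the least exponent of $q$, we have
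\begin{equation}\label{eq:ordh}
\ord h_{\frac k2+b}=\frac{|b|(k-|b|)}{2k}\qquad(b\in\Z,\ |b|\le k).
\end{equation}
The quotient $f_a:=h_a/\eta^{k-1}$ is a modular function which is holomorphic on $\uH$, and
\begin{equation}\label{eq:CPsih}
C\Psi_{k,a}(q)=q^{\frac{a^2}{2k}-\frac k{12}}\,\frac{h_a(\tau)}{\eta(\tau)^k}=q^{\frac{a^2}{2k}-\frac k{12}}\,\frac{f_a(\tau)}{\eta(\tau)}.
\end{equation}

For $m,a\in\frac k2+\Z$ let
\[ T_m(v;\tau):=\e\Big(\frac{(m+kx)^2\tau}{2k}+m\Big(y+\frac12\Big)+\frac{kxy}2\Big),\qquad \Theta_a:=\sum_{m\in a+k\Z}T_m . \]
Each $T_m$ is $\e(kxz/2)$ times a holomorphic function of $z$, and $T_m(-v;\tau)=(-1)^kT_{-m}(v;\tau)$. The theta decomposition takes the form $\Theta^k=\sum_{a\bmod k}h_a\Theta_a$. Integrating first over $y$ and then over $x$, we obtain
\begin{equation}\label{eq:integral}
h_a(\tau)=(2k\im\tau)^{\frac12}\int_{\R^2/\Z^2}\Theta(v;\tau)^k\,\overline{\Theta_a(v;\tau)}\,dv .
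\end{equation}
A comparison of the two series shows that, with $b:=a-\frac k2$,
\begin{equation}\label{eq:isogeny}
\Theta_a(v;\tau)=\kappa(v)\,\Theta\Big(\Big(x+\frac bk,\ ky+\frac{k-1}2\Big);k\tau\Big),
\end{equation}
where $\kappa(v)$ has modulus $1$ and does not depend on $\tau$.

\subsection{Translations and modular transformations}
For $P=(x_0,y_0)$, define an operator on functions of $v$ by $(t_PH)(v):=\e\big(k(x_0y-y_0x)/2\big)H(v+P)$. A direct calculation gives
\begin{equation}\label{eq:translate}
t_{(n/k,\,y_0)}T_m=\e\Big(my_0+\frac{n(y_0-1)}2\Big)T_{m+n}\qquad(n\in\Z).
\end{equation}
For $\gamma\in\SL_2(\Z)$ put
\[ \Theta_a^\gamma(v;\tau):=J(\gamma,\tau)^{-\frac12}\,\Theta_a(v\gamma^{-1};\gamma\tau),\qquad
\Lambda_\gamma:=\big(\Z\times\tfrac1k\Z\big)\gamma=\Z^2+\tfrac1k\Z\,(\gamma_3,\gamma_4). \]
The form $x_0y-y_0x$ is invariant under $\SL_2(\Z)$. Hence \eqref{eq:translate} shows that $\Theta_a^\gamma$ is an eigenfunction of $t_P$ for every $P\in\Lambda_\gamma$, with eigenvalue of modulus $1$. The quotient of the eigenvalues on $\Theta_a^\gamma$ and $\Theta_{-a}^\gamma$ is the character
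\begin{equation}\label{eq:chi}
\chi_\gamma(P):=\e(2al/k)\qquad\big(P=(n,l/k)\gamma\big).
\end{equation}

By the transformation law of theta functions, which follows from Poisson summation (see \cite[\S5]{EZ} and \cite[\S\S2--3]{CZ}),
\begin{equation}\label{eq:mu}
\Theta_a^\gamma=\sum_{m\in\frac k2+\Z}\mu(m)T_m ,
\end{equation}
where $\mu$ has period $k$ and does not depend on $v$ or $\tau$. Finally, \eqref{eq:transf} and \eqref{eq:integral} give
\begin{equation}\label{eq:hgamma}
\frac{h_a(\gamma\tau)}{\epsilon(\gamma)^kJ(\gamma,\tau)^{\frac{k-1}2}}
=(2k\im\tau)^{\frac12}\int_{\R^2/\Z^2}\Theta^k\,\overline{\Theta_a^\gamma}\,dv
=\sum_{m\bmod k}\overline{\mu(m)}\,h_m(\tau).
\end{equation}

\section{Proof of Theorem 1}\label{sec:upper}

\subsection{Proof of part (a)}
By \eqref{eq:CPsih} we have $C\Psi_{k,a+kn}=q^{kn^2/2+an}C\Psi_{k,a}$. Selecting the exponents of $\zeta$ which lie in $a+k\Z$, we find that
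\begin{equation}\label{eq:circular}
\frac1k\sum_{j\bmod k}\e\Big(-a\Big(z+\frac jk\Big)\Big)F_k\Big(z+\frac jk;\tau\Big)=C\Psi_{k,a}(q)\sum_{n\in\Z}q^{\frac{kn^2}2+an}\zeta^{kn}.
\end{equation}
Put $z=0$ and take $-\frac k2<j\le\frac k2$. The term $j=\frac k2$, if present, vanishes. Since $F_k$ is even, we may replace $\e(-aj/k)$ by its real part. Now \eqref{eq:closed} follows from \eqref{eq:Fk} and the triple product identity. \qed

\subsection{Proof of part (b)}
Let $N:=2k$. In this subsection a \emph{product} is a function \eqref{eq:rational} multiplied by a rational power of $q$. Let $\mathcal E$ be the space of Eisenstein series of weight $1$ on $\Gamma(N)$. It is spanned by the functions $Z(v;\tau)$ with $v\in\frac1N\Z^2\setminus\Z^2$. We use the following theorem of Khuri-Makdisi \cite{KM}: \emph{if $N\ge3$, then every holomorphic modular form of integral weight $w\ge2$ on $\Gamma(N)$ is a homogeneous polynomial of degree $w$ in elements of $\mathcal E$.}

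\begin{lemma}\label{lem:eis}
The space $\mathcal E$ is spanned by products.
\end{lemma}

\begin{proof}
For $r,s$ modulo $N$ let
\[ E_{r,s}:=c_{r,s}+\sum_{\substack{m,n\ge1\\(m,n)\equiv(r,s)}}q^{\frac{mn}N}-\sum_{\substack{m,n\ge1\\(m,n)\equiv(-r,-s)}}q^{\frac{mn}N}, \]
where $c_{r,0}=c_{0,r}=\frac12-\frac rN$ for $0<r<N$, and $c_{r,s}=0$ otherwise. Then $E_{r,s}=E_{s,r}=-E_{-r,-s}$. Logarithmic differentiation of the triple product shows that $\sum_s\e(js/N)E_{r,s}$ equals $-Z((\frac rN,\frac jN);\tau)/2\pi i$ if $(r,j)\not\equiv(0,0)$. For $(r,j)\equiv(0,0)$ the sum is zero. Hence the $E_{r,s}$ lie in $\mathcal E$ and span it.

Put $[r]:=(q^r,q^{N-r};q^N)_\infty$ and $E_r:=E_{r,0}$. Kronecker's case of the ${}_1\psi_1$ summation and a case of Bailey's ${}_6\psi_6$ summation (see \cite[Chapter 5]{GR}) state that
\begin{align*}
E_{r,s}&=q^{\frac{rs}N}\big(q^N;q^N\big)_\infty^2\frac{[r+s]}{[r][s]}&&(0<r,s<N),\\
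E_r+2E_1-E_{r+2}&=\big(q^N;q^N\big)_\infty^2\frac{[2][r+1]^2}{[1]^2[r][r+2]}&&(1\le r\le N-3).
\end{align*}
The right-hand sides are constant multiples of products. Let $\mathcal E'$ be their span. Summing the second identity over odd $r$ gives $NE_1\in\mathcal E'$. Thus $E_r\equiv E_{r+2}$ modulo $\mathcal E'$ for $1\le r\le N-3$. In particular $E_2\equiv E_{N-2}=-E_2$, so $E_2\in\mathcal E'$. Therefore every $E_r$ lies in $\mathcal E'$, and $\mathcal E'=\mathcal E$.
\end{proof}

Let $H:=h_a$ if $k$ is odd, and $H:=h_a\sum_{n\in\Z}q^{n^2}$ if $k$ is even. This is the theta series of a coset, in its dual, of $A_{k-1}$ or of $A_{k-1}\oplus A_1$. In both cases the lattice has even rank and level dividing $N$, so $H\in M_w(\Gamma(N))$ with $w=\lfloor k/2\rfloor\ge2$. Moreover $H\in q^\alpha\Z[[q]]$ for some $0\le\alpha<1$. Let $W:=M_w(\Gamma(N))\cap q^\alpha\C[[q]]$.

By Lemma~\ref{lem:eis} and Khuri-Makdisi's theorem, $H$ is a linear combination of products lying in $M_w(\Gamma(N))$. The exponents of $q$ in a product are all congruent modulo $1$, so we may discard the products which are not in $W$. We may also take the remaining ones to be linearly independent. Their coefficients are then rational.

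The elements of $W$ are modular forms with a character on $\Gamma_1(N)$. As $N$ is even, the image of this group in $\mathrm{PSL}_2(\Z)$ has index at most $3N^2/8$. By the valence formula, a nonzero element of $W$ has order at most $wN^2/32\le k^3/16$. Hence $\dim W\le k^3/16+1$. Finally, $(q;q)_\infty$ has the form \eqref{eq:rational}, and so does $\sum q^{n^2}$ when $k$ is even. The result follows from \eqref{eq:CPsih}. \qed

\section{Proof of Theorem 2}\label{sec:lower}

The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on $k$, on $a$, or on the level of the units involved.

\subsection{Preliminary results}
We first remove the factors $q^\alpha\eta^m$ in Definition~\ref{def:product}.

\begin{lemma}\label{lem:units}
The function $f_a$ is a sum of at most $L(k,a)$ modular units.
\end{lemma}

\begin{proof}
By \eqref{eq:CPsih}, $f_a$ is a sum of $L(k,a)$ modular products. So it suffices to show that a finite relation $\sum_{\alpha,m}q^\alpha\eta^mM_{\alpha,m}=0$, in which the $M_{\alpha,m}$ are modular functions holomorphic on $\uH$, forces every $M_{\alpha,m}$ to vanish. Choose a multiple $N$ of $24$ which is a period of all the functions $M_{\alpha,m}(-1/\tau)$. Fix $\tau$, evaluate the relation at $-1/(\tau+nN)$, and put $t:=(-i(\tau+nN))^{-1/2}$. This gives
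\[ \sum_{\alpha,m}M_{\alpha,m}(-1/\tau)\,\eta(\tau)^m\,t^{-m}e^{-2\pi\alpha t^2}=0 . \]
As $n\to\infty$ we have $t\to0$, so this meromorphic function of $t$ is identically zero. The functions $t^{-m}e^{-2\pi\alpha t^2}$ are linearly independent, and the claim follows.
\end{proof}

Let $\Gamma\subset\Gamma(2)$ have finite index, and let $X_\Gamma$ be the compact modular curve. Legendre's function $\lambda$ defines a map $X_\Gamma\to\mathbb P^1$, of degree $D$ say. The cusps are the points above $0$, $1$, and $\infty$, and the map is unramified elsewhere. Let $\mathcal L_n$ be the space of functions on $X_\Gamma$ whose polar divisor is at most $n$ times that of $\lambda$.

\begin{lemma}\label{lem:ode}
Let $f$ be a sum of $r$ modular units for $\Gamma$, and let $s:=2r+1$. Then there are $B_0,\dots,B_s\in\mathcal L_{3s}$, not all zero, such that $\sum_jB_j\,d^jf/d\lambda^j=0$.
\end{lemma}

\begin{proof}
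By the Riemann--Hurwitz formula, the genus $g$ of $X_\Gamma$ satisfies $2g-2<D$. Hence
\[ \big(n-\tfrac12\big)D<nD+1-g\le\dim\mathcal L_n\le(n+1)D . \]
Put $\partial_j:=\lambda^j(1-\lambda)^jd^j/d\lambda^j$. Inspection at the cusps shows that $\partial_1\mathcal L_n\subset\mathcal L_{n+1}$, and that $\partial_1u/u\in\mathcal L_1$ for every unit $u$. Since $\partial_{j+1}=(\partial_1-j(1-2\lambda))\partial_j$, it follows that $\partial_ju/u\in\mathcal L_j$.

If $f=u_1+\dots+u_r$, we therefore have a linear map
\[ \mathcal L_s^{\,s+1}\to\mathcal L_{2s}^{\,r},\qquad (A_0,\dots,A_s)\mapsto\Big(\sum_jA_j\frac{\partial_ju_l}{u_l}\Big)_{1\le l\le r}. \]
The first space has dimension greater than $(4r^2+5r+1)D$, and the second has dimension at most $(4r^2+3r)D$. Take a nonzero element of the kernel and put $B_j:=\lambda^j(1-\lambda)^jA_j$.
\end{proof}

\subsection{The size of $f_a$ near the hexagonal point}
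Let $\rho:=e^{\pi i/3}$ and
\[ G(v,\tau):=\log|\Theta(v;\tau)|=\log|\vartheta(z;\tau)|-\frac{\pi(\im z)^2}{\im\tau},\qquad
\varphi_0(\tau):=\max_vG(v,\tau). \]
We also put $\varphi:=\varphi_0-\log|\eta|$ and $\nu:=\pi/(2\im\rho)$.

\begin{lemma}\label{lem:hex}
For $\tau$ near $\rho$, the maximum of $G(\cdot,\tau)$ on $\R^2/\Z^2$ is attained at exactly two points $\pm v(\tau)$. The map $\tau\mapsto v(\tau)$ is a real-analytic local diffeomorphism. At $\tau=\rho$, the quadratic term of $G$ at a maximum $z_0$ is $-\nu|z-z_0|^2$. The function $\varphi$ is real-analytic near $\rho$, and $\Delta\varphi(\rho)>0$.
\end{lemma}

\begin{proof}
Up to an additive constant, $-G/2\pi$ is the Green function of the torus $\C/(\Z+\tau\Z)$. Lin and Wang \cite{LW} proved that this function has at most five critical points. Let $\tau=\rho$. Then $G$ is invariant under $z\mapsto\rho z$. The critical points are therefore the three half periods and the two points $\pm z_0$ with $z_0:=(1+\rho)/3$, which are fixed by $z\mapsto\rho^2z$. By this symmetry, the Hessian at $z_0$ is a scalar matrix. Since $\Delta_zG=-4\nu$, the quadratic term is as stated.

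The gradient of $G$ has index $1$ at $\pm z_0$ and at the singularity $0$. The half periods are permuted transitively by the rotation, so each has index $-1$ by the Poincar\'e--Hopf theorem. Hence they are not maxima, and $\pm z_0$ are the only maxima. These are nondegenerate. The first assertion, and the analyticity of $v(\tau)$ and $\varphi$, now follow from the implicit function theorem.

The critical points are the solutions of $Z(v;\tau)=0$. The heat equation $4\pi i\,\partial_\tau\vartheta=\partial_z^2\vartheta$ gives, for fixed $v$,
\[ 4\pi i\,\partial_\tau Z=\partial_z^3\log\vartheta+2Z\,\partial_z^2\log\vartheta . \]
At $(v(\rho),\rho)$ this equals $-\wp'(z_0)$, which is nonzero because $z_0$ is not a half period. Differentiating $Z(v(\tau);\tau)=0$, we see that the differential of $v(\tau)$ is invertible at $\rho$. Consequently, near $\rho$,
\[ \varphi_0(\tau)-G(v(\rho),\tau)\ge c|v(\tau)-v(\rho)|^2\ge c|\tau-\rho|^2 . \]
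The left-hand side vanishes at $\rho$. Since $G(v(\rho),\tau)$ and $\log|\eta(\tau)|$ are harmonic in $\tau$, we get $\Delta\varphi(\rho)>0$.
\end{proof}

The lattice $\sqrt k\,\Lambda_\gamma$ has covolume $1$. By reduction theory there is an absolute constant $C_0$ such that every lattice of covolume $1$ with no nonzero point in $[-\frac16,\frac16]^2$ has a basis of vectors of length at most $C_0$. We call $\gamma$ \emph{good} if
\begin{itemize}
\item[(i)] $\sqrt k\,\Lambda_\gamma$ has no nonzero point in $[-\frac16,\frac16]^2$, and
\item[(ii)] either $k\mid2a$, or there is a $P\in\Lambda_\gamma$ with $|P|\le C_0/\sqrt k$ and $|\chi_\gamma(P)-1|\ge\frac12$.
\end{itemize}
These conditions depend only on $\gamma$ modulo $k$.

\begin{lemma}\label{lem:good}
At least $\frac1{14}$ of the elements of $\SL_2(\Z/k\Z)$ are good.
\end{lemma}

\begin{proof}
The lattice $k\Lambda_\gamma$ is the inverse image in $\Z^2$ of a cyclic subgroup of order $k$ of $(\Z/k\Z)^2$, and all such subgroups occur equally often. For $n\mid k$, there are $\iota(n):=n\prod_{p\mid n}(1+\frac1p)$ cyclic subgroups of order $n$. So an integer vector $(n_1,n_2)$ with $\gcd(n_1,n_2,k)=g$ lies in $k\Lambda_\gamma$ for a proportion $1/\iota(k/g)$ of the $\gamma$. There are at most $8k/(36g^2)$ nonzero vectors in $g\Z^2$ whose coordinates are bounded by $\sqrt k/6$. Hence (i) fails for a proportion at most
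\[ \frac29\sum_{g\mid k}\frac k{g^2\iota(k/g)}=\frac29\prod_{p^n\|k}\Big(\frac{1-p^{-n}}{1-p^{-2}}+p^{-n}\Big)\le\frac29\cdot\frac{\pi^2}6<\frac12 . \]

Suppose that (i) holds and $k\nmid2a$. Then $\chi_\gamma$ is nontrivial, so there is a basis vector $P$ of length at most $C_0/\sqrt k$ for which $\chi_\gamma(P)$ has order $n\ge2$. Replacing $\gamma$ by $\sigma\gamma$ with $\sigma\in\Gamma_0(k)$ leaves $\Lambda_\gamma$ unchanged and raises $\chi_\gamma$ to the power $\sigma_1$, the upper left entry of $\sigma$. Thus $\chi_{\sigma\gamma}(P)$ is equidistributed among the primitive $n$th roots of unity. Their sum is the value of the M\"obius function at $n$, so their mean is at most $\frac12$. It follows that at least $\frac17$ of them have real part at most $\frac34$, and for these (ii) holds.
\end{proof}

\begin{proposition}\label{prop:size}
There are a neighborhood $U$ of $\rho$ and a constant $C$ such that, for all $k$, all $a$, and all good $\gamma$,
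\[ |f_a(\gamma\tau)|\le Ck^{-\frac34}e^{k\varphi(\tau)}\qquad(\tau\in U). \]
For every neighborhood $V\subset U$ of $\rho$ there are $\eps>0$ and $k_0$ such that, for all $k\ge k_0$, all $a$, and all good $\gamma$, we have $|f_a(\gamma\tau)|\ge\eps k^{-3/4}e^{k\varphi(\tau)}$ on a subset of $V$ of area at least $\eps$.
\end{proposition}

\begin{proof}
Put $\Phi_\pm:=k^{1/4}\Theta_{\pm a}^\gamma$. By \eqref{eq:hgamma},
\begin{equation}\label{eq:fI}
|f_a(\gamma\tau)|=(2\im\tau)^{\frac12}k^{\frac14}|\eta(\tau)|^{1-k}|I(\tau)|,\qquad I(\tau):=\int_{\R^2/\Z^2}\Theta^k\,\overline{\Phi_+}\,dv .
\end{equation}

We first estimate $\Phi_\pm$. The rows of $M:=k^{-1/2}\smatr k001\gamma\in\SL_2(\R)$ generate $\sqrt k\,\Lambda_\gamma$. By (i), we have $M=\sigma M_0$ with $\sigma\in\SL_2(\Z)$ and $M_0$ in a fixed compact subset of $\SL_2(\R)$. Since $k\gamma\tau=M\tau$, equations \eqref{eq:isogeny} and \eqref{eq:transf} give
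\[ |\Phi_\pm(v;\tau)|=|J(M_0,\tau)|^{-\frac12}\,\big|\Theta\big(\sqrt k\,vM_0^{-1}+v_\pm;M_0\tau\big)\big| \]
for some constant vectors $v_\pm$. Hence $|\Phi_\pm|\le C$ for all $v$ and all $\tau$ in a fixed neighborhood of $\rho$. As $\Phi_\pm$ is holomorphic in $\tau$, Cauchy's estimate gives, near $\rho$,
\begin{equation}\label{eq:lip}
|\Phi_\pm(v;\tau)-\Phi_\pm(v;\rho)|\le C|\tau-\rho| .
\end{equation}
Moreover $|\Phi_+(\cdot;\rho)|$ is $\Lambda_\gamma$-periodic, and it is at least $c$ on half of a period parallelogram of diameter $O(k^{-1/2})$.

Let $S:=\Phi_++\Phi_-$. If $k\mid2a$, then $S=2\Phi_+$. Otherwise take $P$ as in (ii). By \eqref{eq:chi} we have $|S(v+P)|=|\chi_\gamma(P)\Phi_+(v)+\Phi_-(v)|$, and so
\[ |S(v)|+|S(v+P)|\ge\tfrac12|\Phi_+(v)| . \]
In both cases there is an absolute constant $c_1>0$ with the following property. For any fixed disc in $\R^2$, and all $k$ large in terms of its radius,
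\begin{equation}\label{eq:Slarge}
|S(v;\rho)|\ge c_1\quad\text{on at least one fifth of the disc.}
\end{equation}

We now apply Laplace's method to $I(\tau)$. Let $z(\tau)$ be the point corresponding to $v(\tau)$, let $t:=z-z(\tau)$, and let $0<\delta\le\nu/4$. By Lemma~\ref{lem:hex} there are a neighborhood $V_\delta$ of $\rho$ and small numbers $r_\delta,c_\delta>0$ such that, for $\tau\in V_\delta$,
\[ \big|G-\varphi_0+\nu|t|^2\big|\le\delta|t|^2\qquad(|t|\le r_\delta), \]
while $G\le\varphi_0-c_\delta$ outside this disc and its negative. Taking $\delta=\nu/4$ gives $|I|\le Ck^{-1}e^{k\varphi_0}$ near $\rho$. By \eqref{eq:fI}, this is the upper bound.

On the disc $|t|\le r_\delta$ we write the integrand as $e^{2kG}\overline H$ with $H:=\Phi_+/\Theta^k$. By \eqref{eq:mu}, $H$ is holomorphic in $z$, and $|H|\le Ce^{-k\varphi_0+k(\nu+\delta)|t|^2}$. Replacing $e^{2kG}$ by $e^{2k\varphi_0-2k\nu|t|^2}$ therefore changes the integrand by at most
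\[ Ce^{k\varphi_0}\,k\delta|t|^2e^{-k(\nu-3\delta)|t|^2}, \]
and it changes the integral by $O(\delta k^{-1}e^{k\varphi_0})$. The new weight is radial, so the new integral is evaluated by the mean value property of $H$. The substitution $v\mapsto-v$ turns the integral over the opposite disc into the same integral with $\Phi_-$ in place of $\Phi_+$. Since $dv$ is area measure in $z$ divided by $\im\tau$, we obtain
\[ I(\tau)=\frac{\im\rho}{k\im\tau}\Big(\Theta(v(\tau);\tau)^k\,\overline{S(v(\tau);\tau)}+O\big(\delta e^{k\varphi_0(\tau)}\big)\Big) \]
for $\tau\in V_\delta$ and $k$ large in terms of $\delta$, with an absolute implied constant.

Fix $\delta$ so that the error term is at most $\frac14c_1e^{k\varphi_0}$. Choose a small disc about $v(\rho)$ whose inverse image under the diffeomorphism $\tau\mapsto v(\tau)$ lies in $V\cap V_\delta$. By \eqref{eq:lip}, we may also assume that $|S(\cdot;\tau)-S(\cdot;\rho)|\le\frac14c_1$ for $\tau$ in this inverse image. Then \eqref{eq:Slarge} shows that $|I|\ge ck^{-1}e^{k\varphi_0}$ on a subset of $V$ whose area is bounded below. The lower bound follows from \eqref{eq:fI}.
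\end{proof}

\subsection{Differential equations for functions of subharmonic growth}
We need a lemma on polynomials.

\begin{lemma}\label{lem:poly}
Let $Q\in\C[z,w]$ be nonzero and of degree at most $n$, and let $n,M\ge1$. For all $z$ in the unit disc outside a set of area at most $C/M$, where $C$ is absolute,
\[ |Q(z,\bar z+t)|\le|Q(z,\bar z)|\exp\big(Mn|t|+M^2n^2|t|^2\big)\qquad\text{for all }t\in\C . \]
\end{lemma}

\begin{proof}
We have $Q(z,\bar z)\ne0$ for almost all $z$. Let $w_l$ be the roots of $Q(z,\cdot)$, with multiplicity, and put $x_l:=1/(\bar z-w_l)$. Then $Q(z,\bar z+t)/Q(z,\bar z)=\prod_l(1+x_lt)$. Since $|1+u|\le\exp(\re u+\frac12|u|^2)$, it suffices to show that
\begin{equation}\label{eq:twosums}
\Big|\sum_lx_l\Big|\le Mn\qquad\text{and}\qquad\sum_l|x_l|^2\le M^2n^2
\end{equation}
outside a set of area $O(1/M)$. We use the coordinates $X:=(z+w)/2$ and $Y:=(z-w)/2i$. Both are real exactly when $w=\bar z$.

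We have $\sum x_l=\partial_wQ/Q=(\partial_XQ+i\partial_YQ)/2Q$. For a nonzero complex polynomial $p$ of degree at most $n$, the set of real points at which $|p'/p|>T$ has length $O(n/T)$. This is the Boole--Loomis inequality; see \cite[\S5.6]{BE}. Applying it on horizontal and on vertical lines proves the first claim in \eqref{eq:twosums}.

For $t>0$, let $N(z,t)$ be the number of $l$ with $|w_l-\bar z|\le t$. We claim that
\begin{equation}\label{eq:tube}
\int_{|z|\le1}N(z,t)\,dA(z)\le12nt .
\end{equation}
This is clear for $t>1$, so let $t\le1$. The integral is the area, for the metric $|dz|^2$ and with multiplicities, of the part of the curve $Q=0$ on which $|z|\le1$ and $|w-\bar z|\le t$. On this part, both $X$ and $Y$ lie within $t/2$ of $[-1,1]$, and hence in a region of area at most $3t$. On an irreducible component of degree $n'$, each of $X$ and $Y$ is either constant or takes every value at most $n'$ times. Since $|dz|^2\le2|dX|^2+2|dY|^2$, we get \eqref{eq:tube}.

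By \eqref{eq:tube}, we have $N(z,1/(Mn))=0$ outside a set of area at most $12/M$. On the remaining set,
\[ \sum_l|x_l|^2=\int_{1/(Mn)}^\infty2t^{-3}N(z,t)\,dt , \]
and the integral of this over $z$ is at most $24Mn^2$. The second claim in \eqref{eq:twosums} follows from Markov's inequality.
\end{proof}

\begin{proposition}\label{prop:uncertainty}
Let $\varphi$ be real-valued and real-analytic near $0\in\C$, with $\Delta\varphi(0)>0$. For every sufficiently small $R>0$ and every $\eps>0$ there is a $c>0$ with the following property. Let $k,d\ge1$ be integers, and let $F,B_0,\dots,B_d$ be holomorphic in $|z|<R$. Suppose that
\begin{itemize}
\item[(i)] $|F|\le e^{k\varphi}$ everywhere, and $|F|\ge\eps e^{k\varphi}$ on a subset of $\{|z|<R/10\}$ of area at least $\eps$;
\item[(ii)] $|B_j|\le1$ for all $j$, and $|B_j(z_1)|\ge e^{-d}$ for some $j$ and some $|z_1|\le R/10$;
\item[(iii)] $\sum_jB_jk^{-j}F^{(j)}=0$.
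\end{itemize}
Then $d\ge c\sqrt k$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\varphi$, $R$, and $\eps$. We may assume that $d\le k$. Let $\xi(z,w)$ be the holomorphic function near $(0,0)$ with $\xi(z,\bar z)=2\partial_z\varphi(z)$. Then $c_0:=\frac12|\partial_w\xi(0,0)|$ is positive. Take $R\le1$ so small that $\xi$ is holomorphic, and $|\partial_w\xi-\partial_w\xi(0,0)|\le c_0$, on the closed bidisc $|z|,|w|\le R$. Then
\begin{equation}\label{eq:open}
\text{$\xi(z,\cdot)$ maps a disc of radius $t$ about $w$ over the disc of radius $c_0t$ about $\xi(z,w)$,}
\end{equation}
provided that the first disc lies in $|w|\le R$. Put
\[ P(z,T):=\sum_jB_j(z)T^j,\qquad Q(z,w):=P(z,\xi(z,w)). \]
We look for a point $z$ at which $F$ is large and $P(z,\cdot)$ varies slowly near $\xi(z,\bar z)$.

By (ii), we have $|Q|\le e^{Cd}$ on the bidisc. The coefficients of a polynomial of degree at most $d$ are bounded by $e^{Cd}$ times its maximum on any disc of fixed radius and bounded center. So (ii) and \eqref{eq:open} also give $|Q(z_1,w_1)|\ge e^{-Cd}$ for some $|w_1|\le R/10$. In the coordinates $X,Y$ of the last proof, $Q$ is holomorphic for $|X|,|Y|<R/2$, and the point $(z_1,w_1)$ has coordinates $X_1,Y_1$ of modulus at most $R/10$.

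We recall Cartan's minimum modulus estimate \cite[Lecture 11]{Levin}. If a holomorphic function on $|X|<R/2$ is bounded by $e^{T}$, and has modulus at least $e^{-T}$ at some point of $|X|\le R/10$, then its modulus is at least $e^{-C'T}$ on $[-R/10,R/10]$ outside a set of length $\eps'$. Here $C'$ depends only on $R$ and $\eps'$. Apply this first in $X$ with $Y=Y_1$, and then in $Y$ for each nonexceptional real $X$. We find that
\begin{equation}\label{eq:cartan}
|Q(z,\bar z)|\ge e^{-C_1d}
\end{equation}
for all $|z|<R/10$ outside a set of area $\eps/3$.

There is an $n$ with $d\le n\le Cd$ such that the Taylor polynomial of $Q$ of degree $n$ differs from $Q$ by at most $\frac12e^{-C_1d}$ for $|z|,|w|\le R/2$. Apply Lemma~\ref{lem:poly} to this polynomial, with a constant $M\ge4/R$ so large that the exceptional set has area at most $\eps/3$. By (i), there is a point $|z|<R/10$ outside both exceptional sets at which $|F(z)|\ge\eps e^{k\varphi(z)}$. We fix this point. By \eqref{eq:cartan},
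\[ |Q(z,\bar z+t)|\le2|Q(z,\bar z)|\exp\big(Mn|t|+M^2n^2|t|^2\big)\qquad(|t|\le R/4). \]
Let $\xi_0:=\xi(z,\bar z)$, so that $P(z,\xi_0)=Q(z,\bar z)\neq0$, and write
\[ P(z,\xi_0+T)=P(z,\xi_0)\Big(1+\sum_{j=1}^dp_jT^j\Big). \]
For $1\le j\le d$ we have $\sqrt j/(Mn)\le R/4$. By \eqref{eq:open}, the expression in parentheses is therefore bounded by $2e^{2j}$ for $|T|\le c_0\sqrt j/(Mn)$. Cauchy's estimate gives
\begin{equation}\label{eq:pj}
|p_j|\le\big(Cd/\sqrt j\big)^j .
\end{equation}

Now let $K(t):=F(z+t)e^{-k\varphi(z)-k\xi_0t}$. Then $|K(0)|\ge\eps$. Since $\varphi(z+t)=\varphi(z)+\re(\xi_0t)+O(|t|^2)$, we have $|K(t)|\le e^{Ck|t|^2}$ for $|t|\le R/2$. Cauchy's estimate on the circle $|t|=\frac R2\sqrt{j/k}$ gives
\begin{equation}\label{eq:Kj}
k^{-j}|K^{(j)}(0)|\le\big(C\sqrt{j/k}\big)^j\qquad(1\le j\le d).
\end{equation}
At the point $z$, equation (iii) says that $P(z,\xi_0+k^{-1}\frac d{dt})K$ vanishes at $t=0$. Hence, by \eqref{eq:pj} and \eqref{eq:Kj},
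\[ \eps\le|K(0)|=\Big|\sum_{j=1}^dp_jk^{-j}K^{(j)}(0)\Big|\le\sum_{j=1}^d\Big(\frac{Cd}{\sqrt k}\Big)^j . \]
This forces $d\ge c\sqrt k$.
\end{proof}

\subsection{Completion of the proof}
We use $z:=\lambda(\tau)-\lambda(\rho)$ as a coordinate near $\rho$, and we regard the function $\varphi$ of Lemma~\ref{lem:hex} as a function of $z$. Fix $R$ so small that Proposition~\ref{prop:uncertainty} applies and that the closed disc $|z|\le R$ corresponds to a subset of $U$. Let $V$ correspond to $|z|<R/10$, and let $k_0$ be as in Proposition~\ref{prop:size}. Since $L(k,a)\ge1$, we may assume that $k\ge k_0$.

By Lemma~\ref{lem:units}, $f_a$ is a sum of $r\le L(k,a)$ modular units. Choose a normal subgroup $\Gamma\subset\Gamma(2k)$ of finite index in $\SL_2(\Z)$ which fixes all of them. By Lemma~\ref{lem:good}, there is a coset $\sigma\Gamma(2)$ in which the good elements have proportion at least $\frac1{14}$. The function $f(\tau):=f_a(\sigma\tau)$ is again a sum of $r$ units for $\Gamma$. By Lemma~\ref{lem:ode}, after rescaling the coefficients,
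\[ \sum_{j=0}^sB_j\,k^{-j}\frac{d^jf}{d\lambda^j}=0,\qquad s=2r+1, \]
with $B_j\in\mathcal L_{3s}$ not all zero.

The curve $X_\Gamma$ has $D$ sheets over the disc $|z|\le R$. On them $f$ is given by the functions $f_a(\gamma\tau)$ with $\gamma\in\sigma\Gamma(2)$, and at least $D/14$ sheets come from a good $\gamma$. On each sheet, divide the $B_j$ by a polynomial in $z$ so that they have no common zero, and consider the subharmonic function
\[ m(z):=\tfrac12\log\sum_j|B_j(z)|^2 . \]
Its Riesz measure $\frac1{2\pi}\Delta m$ is the pullback of the Fubini--Study form under the map $[B_0:\dots:B_s]\colon X_\Gamma\to\mathbb P^s$. The total mass of this pullback is the degree of the map, which is at most $3sD$. So on some good sheet the mass is at most $42s$. We work on that sheet.

By the Riesz decomposition, $m$ is the sum of the real part of a holomorphic function $H$ and a Green potential. The potential is nonpositive, and its mean over $|z|\le R/10$ is at least $-Cs$. Hence the functions $e^{-H}B_j$ satisfy hypothesis (ii) of Proposition~\ref{prop:uncertainty} for some integer $d$ with $s\le d\le Cs$, where we put $B_j:=0$ for $j>s$. By Proposition~\ref{prop:size}, a fixed multiple of $k^{3/4}f_a(\gamma\tau)$ satisfies hypothesis (i) with an absolute $\eps$. It also satisfies (iii). We conclude that $d\ge c\sqrt k$, and therefore $L(k,a)\ge r\ge c\sqrt k$. \qed

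\medskip
The Corollary follows at once from Theorems 1 and 2.

\begin{remark}
We have shown that an equation as in Lemma~\ref{lem:ode} can hold for $f$ only if $s\ge c\sqrt k$. This is sharp. Indeed, since $h_a$ is holomorphic at the cusps, $\lambda^n(1-\lambda)^nf\in\mathcal L_{3n}$ for $n=\lceil k/12\rceil$. So the functions $\sum_{j\le s}A_j\partial_jf$ with $A_j\in\mathcal L_s$ lie in a space of dimension $O((k+s)D)$, whereas there are more than $s^2D$ parameters. An equation therefore exists with $s=O(\sqrt k)$. A better lower bound for $L(k,a)$ must use more about modular units than Lemma~\ref{lem:ode} does.
\end{remark}

\section{Special cases}\label{sec:special}

In this section we write $P_n:=(q^n;q^n)_\infty$.

\subsection{The five products}
For $k\le2$ and for $(k,a)=(4,1)$, only the term $j=0$ of \eqref{eq:closed} survives. For $(k,a)=(3,\frac12)$ we put $z=\frac12$ in \eqref{eq:circular} instead. This recovers the following formulas, which are known from \cite{Andrews,CZ,JRW}:
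\begin{equation}\label{eq:five}
\begin{gathered}
C\Psi_{1,\frac12}=\frac1{P_1},\qquad C\Psi_{2,0}=\frac{2P_4^2}{P_1^2P_2},\qquad C\Psi_{2,1}=\frac{P_2^5}{P_1^4P_4^2},\\
C\Psi_{3,\frac12}=\frac{3P_3^3}{P_1^4},\qquad C\Psi_{4,1}=\frac{4P_2^6}{P_1^7}.
\end{gathered}
\end{equation}

\subsection{The case of $C\Phi_6$}
For $k=6$ the products in \eqref{eq:closed} are eta quotients, and
\[ C\Phi_6(q)=\frac{P_6}{6P_{12}^2}\Big(32\frac{P_2^{12}}{P_1^{12}}-27\frac{P_3^6}{P_1^6}+\frac{P_1^6P_6^6}{P_2^6P_3^6}\Big)=1+36q+297q^2+\cdots . \]

\subsection{The case of $C\Psi_{8,2}$}
If $4\mid k$ and $a=\frac k4$, then the terms of \eqref{eq:closed} with $j$ odd vanish, so $L(k,\frac k4)\le\frac k4$. For example,
\[ C\Psi_{8,2}(q)=\frac{4P_2}{P_4^2}\Big(8\frac{P_2^{16}}{P_1^{16}}-\frac{P_4^8}{P_2^8}\Big)=28+512q+\cdots . \]
By Theorem 3 this formula is as short as possible. The same is true of \eqref{eq:closed} for $(k,a)=(3,\frac32)$, $(4,0)$, and $(4,2)$.

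\section{Proof of Theorem 3}\label{sec:single}

A modular product has no zeros in $\uH$. By \eqref{eq:CPsih} and \eqref{eq:five}, it therefore suffices to show that $h_a$ has a zero in $\uH$ outside the five listed cases.

Let $\langle\,\cdot\,\rangle$ denote the mean over $\gamma\in\Gamma\backslash\SL_2(\Z)$, where $\Gamma$ is a sufficiently small principal congruence subgroup. For a nonzero holomorphic modular form $H$ of weight $w$, put $(H|\gamma)(\tau):=J(\gamma,\tau)^{-w}H(\gamma\tau)$. The valence formula says that
\begin{equation}\label{eq:valence}
\langle\ord H|\gamma\rangle\le\frac w{12},\quad\text{with equality if and only if $H$ has no zero in $\uH$.}
\end{equation}
The next lemma computes the orders that we need.

\begin{lemma}\label{lem:cusps}
Let $\gamma\in\SL_2(\Z)$ and $g:=\gcd(\gamma_3,k)$. The support of the function $\mu$ in \eqref{eq:mu} is a single class modulo $g$. Let $\alpha=\alpha(\gamma)$ and $\beta=\beta(\gamma)$ be the distances from this class to $0$ and to $\frac k2$. Then $\beta$ is an integer, and
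\[ \ord h_a|\gamma=\frac{\beta(k-\beta)}{2k}. \]
If $\Theta_a(0;\tau)$ is not identically zero, then also $\ord\Theta_a^\gamma(0;\tau)=\alpha^2/2k$.
\end{lemma}

\begin{proof}
The first coordinates of the points of $\Lambda_\gamma$ form the group $\frac gk\Z$, and $\Lambda_\gamma$ has covolume $\frac1k$. So $\Lambda_\gamma$ has a basis $(0,\frac1g)$, $(\frac gk,y_0)$. The function $\Theta_a^\gamma$ is an eigenfunction of both translations. By \eqref{eq:translate}, the first shows that $\mu$ is supported in one class modulo $g$. The second shows that $\mu(m+g)=\e(my_0+y_1)\mu(m)$ for a real constant $y_1$. On the class, $\mu(m)$ is therefore a nonzero constant times $\e(p(m))$, where $p$ is a real polynomial of degree at most $2$.

By \eqref{eq:ordh}, the terms of least order in the last sum of \eqref{eq:hgamma} have $m\equiv\frac k2\pm\beta\pmod k$, and their order is $\beta(k-\beta)/2k$. They can cancel only if there are two of them. In that case the class consists of the numbers $\frac k2+t$ with $t$ an odd multiple of $\frac g2$, and $\mu(\frac k2+t)/\mu(\frac k2-t)=\e(y_2t)$ for a constant $y_2$. If this quotient is $-1$ at $t=\frac g2$, then it is $-1$ for all such $t$. Since $h_{k/2+t}=h_{k/2-t}$, this would give $h_a|\gamma=0$, which is false.

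The same argument, with the center $0$ in place of $\frac k2$, applies to the series $\Theta_a^\gamma(0;\tau)=\sum_m\mu(m)\e(m/2)q^{m^2/2k}$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $b:=a-\frac k2$, and suppose that $h_a$ has no zero in $\uH$.

Assume first that $k$ is odd and $b=0$. Then $\Theta_a=\Theta_{-a}$, so $\Theta_a^\gamma$ is odd in $v$, and the support of $\mu$ is stable under $m\mapsto-m$. Thus $g$ divides $2(m-\frac k2)$ for $m$ in the support. As $g$ is odd, we get $\beta=0$ for every $\gamma$. Now \eqref{eq:valence} gives $\frac{k-1}{24}=0$, so $k=1$.

In all other cases, \eqref{eq:isogeny} shows that for each $v\in\{0,\frac12\}^2$ the function $\Theta_a(v;\tau)$ is a modular form of weight $\frac12$ with no zero in $\uH$. Its transform by $\gamma$ is $\Theta_a^\gamma(v\gamma;\tau)$. For $v=0$, Lemma~\ref{lem:cusps} and \eqref{eq:valence} give $\langle\alpha^2\rangle=\frac k{12}$.

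The other three points $v$ are permuted by $\gamma$ modulo $\Z^2$. For one of them $v\gamma$ has first coordinate in $\Z$, and then the transform has order at least $\alpha^2/2k$ by \eqref{eq:mu}. For the other two the first coordinate is in $\frac12+\Z$, and the order is at least $\beta^2/2k$. Hence $\langle\alpha^2+2\beta^2\rangle\le\frac k4$, that is, $\langle\beta^2\rangle\le\frac k{12}$. Since $\beta$ is an integer,
\[ \frac{k-1}{24}=\langle\ord h_a|\gamma\rangle=\Big\langle\frac\beta2-\frac{\beta^2}{2k}\Big\rangle\le\Big(\frac12-\frac1{2k}\Big)\langle\beta^2\rangle\le\frac{k-1}{24}. \]
Equality holds throughout, so $\beta(\gamma)\in\{0,1\}$ for every $\gamma$.

Now let $\gamma\in\Gamma_0(k)$. Then $g=k$, and $\Theta_a^\gamma$ is a multiple of a single function $\Theta_{k/2+b'}$. By \eqref{eq:isogeny}, $\Theta_a^\gamma$ vanishes at $v=(-\frac bk,\frac{1-k}{2k})\gamma$, while every zero of $\Theta_{k/2+b'}$ has first coordinate in $-\frac{b'}k+\Z$. Therefore
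\[ b'\equiv\gamma_1b+\frac{\gamma_3(k-1)}2\pmod k, \]
and this residue must be $0$ or $\pm1$ for every $\gamma\in\Gamma_0(k)$.

The identity matrix gives $b\in\{0,-1\}$. If $k$ is even, then $\gamma=\smatr10k1$ gives $b'\equiv b+\frac k2$. So either $k=2$, or $k=4$ and $b=-1$. If $k$ is odd, then $b=-1$ and $k\ge3$. A matrix with $\gamma_1=2$ and $\gamma_3=k$ gives $b'\equiv-2$, so $k=3$. Together with $k=1$, these are the five cases in the theorem.
\end{proof}

\end{document}
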